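\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thmI}{Theorem}
\newtheorem{propI}[thmI]{Proposition}
\newtheorem{thmR}{Theorem}
\newtheorem{propR}[thmR]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\tr}{tr}
\newcommand{\stt}{\mathrm{s}\tau\text{-}\mathrm{tilt}\,}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
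\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bS}{\mathbf{S}}

\begin{document}

\title{On exchange graphs of tilting modules and multiple arrows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite dimensional complex algebra have $m\geq 2$ parallel arrows which occur in no relation. We show that its posets of tilting and of support $\tau$-tilting modules do not depend on $m$. More generally, this holds for the Segre product of any finite dimensional graded algebra with a free algebra on $m$ generators. The reason is a hidden symmetry under the free orthogonal quantum group. The hereditary case answers a question of Happel. We also prove Unger's conjecture that the tilting graph of a connected wild quiver with at least three vertices has infinitely many components.
\end{abstract}

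\maketitle

An almost complete tilting module has one or two complements. Exchanging one complement for the other turns the tilting modules over an algebra $\Lambda$ into the vertices of a graph $\cK_\Lambda$, studied in depth by Happel and Unger (see \cite{U,HU}). In a cluster category there are always two complements \cite{BMRRT}. Smith \cite{Sm} proved that tilting modules over a cluster-tilted algebra lift to the cluster category, compatibly with exchange, so that $\cK_\Lambda$ is then a subgraph of a regular graph. Adachi, Iyama and Reiten \cite{AIR} found such a regular graph $\cG_\Lambda$ for every algebra. It is the Hasse graph of the poset $\stt\Lambda$ of support $\tau$-tilting modules.

These results describe a single exchange. To find all tilting modules by exchange, one has to understand the graphs globally. Two problems of this kind were raised for path algebras; both are recorded in Warkentin's thesis \cite{W}. Happel asked whether the graph and the simplicial complex of tilting modules are independent of the multiplicities of the multiple arrows. Unger conjectured that the graph has infinitely many components for a connected wild quiver with at least three vertices. Using quiver mutation, Warkentin gave a partial answer to the question and confirmed the conjecture in all but finitely many cases.

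The first and main part of this paper shows that the independence predicted by Happel holds for arbitrary algebras. Let $A=\bigoplus_{k\geq 0}A_k$ be a finite dimensional graded algebra, and let
$$A^{(m)}=\bigoplus_{k\geq 0}A_k\otimes(\CC^m)^{\otimes k}$$
be its Segre product with the free algebra on $m$ generators. For instance, if $A$ is a path algebra with one arrow in degree $1$ and the others in degree $0$, then passing to $A^{(m)}$ replaces this arrow by $m$ parallel arrows. Define the Chebyshev polynomials by $U_0=1$, $U_1=t$ and $U_{k+1}=tU_k-U_{k-1}$.

\begin{thmI}\label{T1}
Let $A$ be a finite dimensional nonnegatively graded $\CC$-algebra and let $m,m'\geq 2$. There is an isomorphism of posets $\stt A^{(m)}\cong\stt A^{(m')}$ with the following properties.
\begin{enumerate}
\item[(a)] It restricts to a bijection between the tilting modules.
\item[(b)] It induces isomorphisms of exchange graphs and of simplicial complexes, both for tilting and for support $\tau$-tilting modules.
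\item[(c)] The bricks attached to corresponding modules have dimension vectors $d(m)$ and $d(m')$, where the entries of $d(t)$ are nonnegative integral combinations of the $U_k(t)$.
\end{enumerate}
\end{thmI}

No assumption is made on the relations or on the global dimension. The algebras being compared may have different representation types. Also, $\cG_\Lambda$ is not connected in general, so the theorem cannot be proved by following mutations.

The proof runs as follows. The group $\mathrm{GL}_m$ acts on $A^{(m)}$, but its representation theory depends on $m$. Using Hermitian metrics on stable modules, we show that the bricks of $\tau$-tilting theory are also equivariant under the free orthogonal quantum group $O_m^+$. The representation category of $O_m^+$ has fibre functors of every dimension $m'\geq 2$, and these carry the bricks over to $A^{(m')}$. The fibre functors are due to Bichon \cite{Bi}. For earlier uses of such tensor categories in the study of quivers, see \cite{EO,EH}.

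\begin{propI}\label{P2}
Let $Q'$ be obtained from a quiver $Q$ by replacing a bundle of $m\geq 2$ parallel arrows by a bundle of $m'\geq 2$ parallel arrows.
\begin{enumerate}
\item[(a)] Let $\Lambda=\CC Q/(\rho)$ be finite dimensional, where no relation in $\rho$ involves the bundle, and let $\Lambda'=\CC Q'/(\rho)$. Then $\Lambda$ and $\Lambda'$ have isomorphic posets, graphs and complexes of tilting modules, and of support $\tau$-tilting modules. In particular, Happel's question has a positive answer.
\item[(b)] Part \textup{(a)} applies to every multiple arrow of a cluster-tilted algebra which lies on no oriented cycle.
\item[(c)] Assume that $Q$ has no loops or $2$-cycles and admits a Jacobi-finite potential, and that the bundle lies on no oriented cycle. Then the cluster algebras of $Q$ and $Q'$ have isomorphic exchange graphs.
\end{enumerate}
\end{propI}

For path algebras, (a) can also be extracted from the descriptions of clusters by Igusa and Schiffler \cite{IS} and by Speyer and Thomas \cite{ST}, which are in terms of the Coxeter group. No such description is available for general algebras with relations.

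The second part settles Unger's conjecture. The argument is topological. It does not use \cite{W}, and it covers the quivers left open there together with all the others.

\begin{thmI}\label{T3}
Let $H$ be the path algebra of a connected wild acyclic quiver with at least three vertices. Then $\cK_H$ has infinitely many connected components.
\end{thmI}

Section 1 recalls the background for Theorem \ref{T1}, which is proved in Section 2. Proposition \ref{P2} is deduced in Section 3. Section 4 collects some facts on hereditary algebras, and Section 5 contains the proof of Theorem \ref{T3}.

\section{First preliminaries}

\subsection{Basic notations}

We work over $\CC$. Modules are finite dimensional left modules, and $D$ is the standard duality. Tilting modules have projective dimension at most one. Tilting and support $\tau$-tilting modules are basic and are taken up to isomorphism. We write $\Fac T$ for the category of quotients of modules in $\add T$. The set $\stt\Lambda$ is ordered by inclusion of the torsion classes $\Fac T$. The number of simple $\Lambda$-modules is denoted by $n$.

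\subsection{Support $\tau$-tilting modules and bricks}\label{smc}

We identify support $\tau$-tilting modules with two-term silting complexes \cite{AIR}. Each has $n$ indecomposable summands, and these sets of summands are the facets of a simplicial complex. The complex of tilting modules is the subcomplex generated by the tilting facets.

\begin{lemma}\label{complex}
The poset $\stt\Lambda$ determines its simplicial complex.
\end{lemma}

\begin{proof}
Let $X$ be a vertex of the complex. By \cite{J}, the facets containing $X$ form an interval isomorphic to $\stt\Lambda_X$ for an algebra $\Lambda_X$ with $n-1$ simple modules, and likewise for the corresponding interval of torsion classes. The simple modules generate $\md\Lambda_X$ as a torsion class. Hence the top of the interval is the least upper bound of the bottom and $n-1$ of its upper covers.

Conversely, an element $T$ and $n-1$ of its upper covers have a unique common summand $X$. Then $T$ has no lower cover in the interval of $X$, so it is the bottom of this interval by \cite[(2.35)]{AIR}. Thus the vertices correspond bijectively to certain intervals defined in terms of the order, and a facet contains a vertex exactly when it lies in the associated interval.
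\end{proof}

A \textit{simple-minded collection} is a set of objects $X_1,\dots,X_n$ which generate $D^b(\md\Lambda)$ and satisfy $\dim\Hom(X_i,X_j)=\delta_{ij}$ and $\Hom(X_i,X_j[p])=0$ for $p<0$. They are the simple objects in the heart of a bounded $t$-structure, and this heart is a length category \cite{KY}. The collection is \textit{two-term} if it has the form $\cS^+\cup\cS^-[1]$ for sets of modules $\cS^+$ and $\cS^-$. We use the following facts.

\begin{enumerate}
\item[(S1)] There is a bijection $T\mapsto\cS^+_T\cup\cS^-_T[1]$ from $\stt\Lambda$ to the two-term simple-minded collections. The torsion class $\Fac T$ is generated by $\cS_T^+$, and the associated torsion-free class is generated by $\cS_T^-$ \cite{BY,As}. We call the modules in $\cS^+_T\cup\cS^-_T$ the \textit{bricks attached to} $T$.
\item[(S2)] Consequently $T\leq T'$ if and only if $\Hom(\cS^+_T,\cS^-_{T'})=0$. Moreover, $T$ is tilting if and only if $D\Lambda\in\Fac T$ \cite[(2.2)]{AIR}, that is, if and only if $\Hom(D\Lambda,\cS^-_T)=0$.
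\item[(S3)] The classes of the members of the collection form the basis dual to the $g$-vectors of $T$. Hence they determine $T$ \cite[(5.5)]{AIR}.
\end{enumerate}

\subsection{Stable modules and Hermitian metrics}\label{stable}

Let $\theta$ be a linear form on dimension vectors. A module $M$ is \textit{$\theta$-semistable} if $\theta(M)=0$ and $\theta(U)\leq0$ for all submodules $U$. It is \textit{$\theta$-stable} if moreover $M\neq0$ and the inequality is strict for $0\neq U\neq M$.

\begin{enumerate}
\item[(S4)] If $S$ is a brick attached to $T$, then there is an integral $\theta$ for which $S$ is the only $\theta$-stable module. One takes the sum of the $g$-vectors of the summands of $T$ other than the one dual to $S$ \cite{BST,Y}.
\end{enumerate}

We need the following form of the Kempf--Ness theorem.

\begin{theorem}\cite[Section 6]{Ki}\label{king}
A representation of a finite quiver is a direct sum of $\theta$-stable representations if and only if its spaces carry Hermitian metrics for which
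$$\sum_{a}(a^*a-aa^*)=\sum_i\theta_ie_i,$$
where $a$ runs over the arrows and the $e_i$ are the vertex idempotents. Two isomorphic representations satisfying this equation are unitarily isomorphic.
\end{theorem}

\subsection{Free orthogonal quantum groups}\label{quantum}

Let $m\geq2$. Let $\cO_m$ be the $*$-algebra generated by the self-adjoint entries of an $m\times m$ matrix $u=(u_{ij})$, subject to $uu^t=1=u^tu$. It is a Hopf $*$-algebra with $\Delta(u_{ij})=\sum_lu_{il}\otimes u_{lj}$ \cite{Wa}. We denote by $\cV_m$ the rigid monoidal category of its finite dimensional right comodules. We let $V=\CC^m$ be the comodule given by $v_j\mapsto\sum_iv_i\otimes u_{ij}$.

A \textit{fibre functor} is an exact faithful $\CC$-linear monoidal functor from $\cV_m$ to finite dimensional vector spaces. The forgetful functor is an example. We use three known results.

\begin{enumerate}
\item[(Q1)] \cite{Ba} The category $\cV_m$ is semisimple. Its simple objects $V_0=\mathbf 1$, $V_1=V$, $V_2,\dots$ are self-dual and satisfy $V_k\otimes V\cong V_{k+1}\oplus V_{k-1}$ for $k\geq1$. Hence the Grothendieck ring is $\ZZ[t]$ with $[V_k]=U_k(t)$, and $\dim V_k>1$ for $k>0$.
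\item[(Q2)] \cite{Bi} Let $m'\geq2$ and let $E$ be a nondegenerate bilinear form on $\CC^{m'}$ with $\tr(E^{-1}E^t)=m$. Then $\cV_m$ is monoidally equivalent to the category of finite dimensional comodules over the quantum group of $E$, with $V$ corresponding to $\CC^{m'}$. In particular there is a fibre functor $F_E$ with $F_E(V)=\CC^{m'}$, on which the isometry group of $E$ acts algebraically by monoidal automorphisms.
\item[(Q3)] (\cite{C1} for $m\neq3$, and \cite{C2}) The finite dimensional $*$-representations of $\cO_m$ separate its elements.
\end{enumerate}

\section{Proof of Theorem \ref{T1}}

Let $R$ be an algebra in $\cV_m$, that is, a finite dimensional comodule algebra. Let $\md_\cV R$ be the abelian category of left $R$-modules in $\cV_m$. If $M$ is such a module and $W\in\cV_m$, then so is $M\otimes W$. A fibre functor $F$ gives an ordinary algebra $FR$ and an exact functor $F\colon\md_\cV R\to\md FR$. We begin by noting that morphism spaces can be computed before $F$ is chosen.

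\begin{lemma}\label{internal}
For $X,Y\in D^b(\md_\cV R)$ there is an object $[X,Y]$ of $\cV_m$ with
$$\Hom(X\otimes W,Y)\cong\Hom(W,[X,Y]),$$
naturally in $W$. For every fibre functor $F$ we have $F[X,Y]\cong\Hom(FX,FY)$, and $F$ takes the counit $X\otimes[X,Y]\to Y$ to the evaluation map.
\end{lemma}

\begin{proof}
For modules $M$ and $N$, let $[M,N]$ be the equalizer of the two maps $M^\vee\otimes N\to(R\otimes M)^\vee\otimes N$ given by the actions on $M$ and on $N$. Here $M^\vee$ is the dual for which $M^\vee\otimes-$ is right adjoint to $M\otimes-$. Both assertions hold for modules, since $F$ preserves duals, tensor products and kernels.

The modules $R\otimes W$ are projective by (Q1). There are enough of them, and $F$ takes them to free modules. Resolve $X$ by such modules, form the complex of the objects $[-,-]$ with values in $Y$, and let $[X,Y]$ be its cohomology in degree zero. The assertions follow because $\Hom(W,-)$ and $F$ are exact.
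\end{proof}

The next lemma is a form of the torsion-freeness of free orthogonal quantum groups \cite{V,AD}. We give a short proof using subadditive functions.

\begin{lemma}\label{matrix}
Assume that the underlying algebra of $R$ is a full matrix algebra. Then its simple module lifts to $\md_\cV R$.
\end{lemma}

\begin{proof}
Applying the forgetful functor, we see that $[M,-]$ is exact for every $M$. Hence so is $\Hom(M,-)=\Hom(\mathbf 1,[M,-])$, and $\md_\cV R$ is semisimple.

Consider the graph with vertices $(M,\epsilon)$, where $M$ is simple and $\epsilon\in\ZZ/2$, and with $\dim\Hom(M\otimes V,M')$ edges between $(M,\epsilon)$ and $(M',\epsilon+1)$. This number is symmetric in $M$ and $M'$ because $V$ is self-dual. Fix a simple $N$, and let $\Gamma$ denote both the component of $(N,0)$ and its adjacency operator.

Define $v_k(M,\epsilon)$ to be the multiplicity of $M$ in $N\otimes V_k$ if $k\equiv\epsilon$, and zero otherwise. By (Q1) we have $v_{k+1}+v_{k-1}=\Gamma v_k$ for $k\geq 0$, where $v_{-1}=0$. Each $v_k$ is nonzero and supported on $\Gamma$. The multiplicity of $M$ in $N\otimes V_k$ equals that of $V_k$ in $[N,M]$, so only finitely many $v_k$ are nonzero at a given vertex. Therefore $\Gamma$ is infinite, and $s=\sum_kv_k$ is a well defined function with
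$$2s-\Gamma s=v_0.$$
Thus $s$ is subadditive but not additive, and it is positive since $\Gamma$ is connected. By the theorem of Happel, Preiser and Ringel \cite{HPR}, an infinite connected graph with such a function is of type $\mathbb A_\infty$.

Let $(N_0,\epsilon)$ be the end vertex of $\Gamma$. The same recursion, started at this vertex, shows that every $N_0\otimes V_k$ is simple. For $k>0$ it has larger dimension than $N_0$, so $\Hom(N_0\otimes V_k,N_0)=0$. Hence $[N_0,N_0]=\mathbf 1$. The underlying module of $N_0$ thus has endomorphism ring $\CC$, and so it is the simple module.
\end{proof}

Now let $A$ be as in Theorem \ref{T1}. Replacing $A$ by $eAe$ for a suitable idempotent $e\in A_0$, we may assume that it is basic. Then
$$\bA=\bigoplus_kA_k\otimes V^{\otimes k}$$
is an algebra in $\cV_m$, and $F\bA= A^{(m')}$ whenever $F(V)=\CC^{m'}$. The following is the key step.

\begin{proposition}\label{lift}
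Let $S$ be a brick attached to a support $\tau$-tilting $A^{(m)}$-module. Then $S$ lifts to an object $\bS$ of $\md_\cV\bA$, which is unique up to isomorphism.
\end{proposition}

\begin{proof}
Choose a complete set of primitive orthogonal idempotents $e_1,\dots,e_n$ in $A_0$, and a basis of $\rad A$ whose elements lie in the spaces $e_jA_ke_i$. Form the quiver with an arrow $a_J\colon i\to j$ for each basis element $a\in e_jA_ke_i$ and each $J\in\{1,\dots,m\}^k$. Then $A^{(m)}$ is a quotient of its path algebra.

Let $P$ be the path $*$-algebra obtained by adding the adjoint arrows $a_J^*$. Put $u_{IJ}=u_{i_1j_1}\cdots u_{i_kj_k}$. The $*$-homomorphism
$$\delta\colon P\to P\otimes\cO_m,\qquad e_i\mapsto e_i\otimes1,\qquad a_J\mapsto\sum_Ia_I\otimes u_{IJ},$$
is a coaction, and it induces the given coaction on $A^{(m)}$. Applying the relation $uu^t=1$ repeatedly, from the middle outwards, gives
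$$\sum_Ju_{IJ}u_{I'J}^*=\delta_{II'}=\sum_Ju_{IJ}^*u_{I'J}.$$
Therefore the element $\mu=\sum_{a,J}(a_J^*a_J-a_Ja_J^*)$ satisfies $\delta(\mu)=\mu\otimes1$.

Choose $\theta$ as in (S4). By Theorem \ref{king}, there is a metric on $S$ giving a $*$-representation $\pi\colon P\to\End_\CC(S)$ with $\pi(\mu)=\sum_i\theta_i\pi(e_i)$. The image of $\pi$ is a $*$-subalgebra whose commutant is $\CC$, since $S$ is a brick. Hence $\pi$ is surjective.

Let $\sigma$ be a $*$-representation of $\cO_m$ on a finite dimensional Hilbert space $W$. Then $(\pi\otimes\sigma)\delta$ is a $*$-representation of $P$ on $S\otimes W$, and its underlying quiver representation is an $A^{(m)}$-module. Since $\delta(\mu)=\mu\otimes1$, it satisfies the equation of Theorem \ref{king}. So it is a direct sum of $\theta$-stable $A^{(m)}$-modules, that is, of copies of $S$. By the last assertion of Theorem \ref{king}, $(\pi\otimes\sigma)\delta$ is unitarily equivalent to a multiple of $\pi$. In particular it vanishes on $\ker\pi$.

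This holds for every $\sigma$, so (Q3) gives $(\pi\otimes\mathrm{id})\delta(\ker\pi)=0$. Thus $\delta$ descends to $R=\End_\CC(S)$. In this way $R$ becomes an algebra in $\cV_m$, and the action map $\bA\to R$ is a morphism of algebras in $\cV_m$. By Lemma \ref{matrix}, $S$ lifts to an $R$-module in $\cV_m$, and hence to an $\bA$-module $\bS$.

If $\bS'$ is another lift, then $[\bS,\bS']$ has dimension one. By (Q1) it is $\mathbf 1$, and the counit is an isomorphism $\bS\to\bS'$.
\end{proof}

\begin{lemma}\label{transfer}
Let $X_1,\dots,X_n\in D^b(\md_\cV\bA)$ and let $F_0$, $F$ be fibre functors. If the $F_0X_i$ form a simple-minded collection, then so do the $FX_i$.
\end{lemma}

\begin{proof}
By Lemma \ref{internal} we have $[X_i,X_j[p]]=0$ if $p<0$, or if $p=0$ and $i\neq j$. The object $[X_i,X_i]$ contains $\mathbf 1$ and has dimension one under $F_0$, so it equals $\mathbf 1$. Hence the $FX_i$ satisfy the conditions on morphisms.

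We claim that every $Y\in D^b(\md_\cV\bA)$ lies in the triangulated subcategory generated by the objects $X_i\otimes W$. We argue by induction on the total length of the cohomology of $F_0Y$, taken in the $t$-structure defined by the $F_0X_i$. If this length is zero, then $Y=0$. Otherwise let $H^p$ be the lowest nonzero cohomology, and choose $i$ such that $F_0X_i$ occurs in its socle. Then $\Hom(F_0X_i[-p],F_0Y)=\Hom(F_0X_i,H^p)$. So $F_0$ takes the counit
$$X_i[-p]\otimes[X_i[-p],Y]\longrightarrow Y$$
to a map which induces on cohomology the inclusion of the $F_0X_i$-isotypic part of the socle of $H^p$. The cone has smaller total length, which proves the claim.

The simple $F\bA$-modules are the images of the simple $A_0$-modules, equipped with the trivial coaction. Applying the claim to these, we conclude that the $FX_i$ generate $D^b(\md F\bA)$.
\end{proof}

\begin{thmR}
Let $A$ be a finite dimensional nonnegatively graded $\CC$-algebra and let $m,m'\geq 2$. There is an isomorphism of posets $\stt A^{(m)}\cong\stt A^{(m')}$ with the following properties.
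\begin{enumerate}
\item[(a)] It restricts to a bijection between the tilting modules.
\item[(b)] It induces isomorphisms of exchange graphs and of simplicial complexes, both for tilting and for support $\tau$-tilting modules.
\item[(c)] The bricks attached to corresponding modules have dimension vectors $d(m)$ and $d(m')$, where the entries of $d(t)$ are nonnegative integral combinations of the $U_k(t)$.
\end{enumerate}
\end{thmR}

\begin{proof}
Choose a basis of $\CC^{m'}$ in which the standard symmetric form has matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\oplus I_{m'-2}$. In this basis, let
$$E=\begin{pmatrix}0&1\\s&0\end{pmatrix}\oplus I_{m'-2},\qquad\text{where } s+s^{-1}+m'-2=m.$$
Then $\tr(E^{-1}E^t)=m$, so (Q2) provides a fibre functor $F=F_E$ on $\cV_m$ with $F\bA=A^{(m')}$.

Let $T\in\stt A^{(m)}$. Lift the bricks attached to $T$ by Proposition \ref{lift}, and apply $F$. By Lemma \ref{transfer} we obtain a two-term simple-minded collection over $A^{(m')}$. By (S1) it corresponds to an element $\iota_{m,m'}(T)$ of $\stt A^{(m')}$.

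By Lemma \ref{internal}, the vanishing of $\Hom$ between the images of two objects of $\md_\cV\bA$ does not depend on the fibre functor. So (S2) shows that $\iota_{m,m'}$ preserves and reflects the order. Right multiplication makes $\bA^\vee$ a left $\bA$-module, and every fibre functor takes it to the dual of the regular module. So (S2) also shows that $T$ is tilting if and only if $\iota_{m,m'}(T)$ is.

It remains to prove that $\iota_{m,m'}$ is bijective. For an attached brick $S$, let $d_S(t)\in\ZZ[t]^n$ be the vector of the classes of the objects $e_i\bS$ in the Grothendieck ring of $\cV_m$. Then $S$ has dimension vector $d_S(m)$, and $S'=F\bS$ has dimension vector $d_S(m')$. Now $S'$ is again an attached brick. It therefore has its own lift to $\cV_{m'}$ and its own polynomial $d_{S'}(t)$. We claim that $d_{S'}=d_S$.

The torus of the matrices $\mathrm{diag}(z,z^{-1},1,\dots,1)$ preserves both $E$ and the standard form. Hence it acts monoidally on $F$, and also on the forgetful functor of $\cV_{m'}$. The two actions induce the same $\ZZ$-grading on $A^{(m')}$. They give two compatible gradings on $S'$, with graded dimension vectors
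$$d_S(z+z^{-1}+m'-2)\qquad\text{and}\qquad d_{S'}(z+z^{-1}+m'-2).$$
The space of homomorphisms between these two graded modules is graded and is spanned by the identity of $S'$. So the two gradings differ by a shift. Both vectors are invariant under $z\mapsto z^{-1}$, so the shift is zero. This proves the claim.

It follows that $\iota_{m',m}\iota_{m,m'}$ does not change the classes of the members of a simple-minded collection. By (S3) it is the identity, and by symmetry so is $\iota_{m,m'}\iota_{m',m}$. We have thus obtained an isomorphism of posets satisfying (a) and (c). Finally, $\cG_\Lambda$ is the Hasse graph of the poset and $\cK_\Lambda$ is its full subgraph on the tilting modules. So (b) follows from (a) and Lemma \ref{complex}.
\end{proof}

\begin{example}
Let $A$ be the path algebra of $1\to2$, with the arrow in degree $1$. Then $A^{(m)}$ is the $m$-Kronecker algebra. It is tame for $m=2$ and wild for $m>2$, but in all these cases $\cG_{A^{(m)}}$ is an infinite line. The attached bricks are the preprojective and the preinjective modules, and their lifts have the spaces $V_k$ and $V_{k-1}$ at the two vertices, where $V_{-1}=0$. For $m=1$ the graph is a pentagon, so the assumption $m\geq2$ is needed.
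\end{example}

\section{Changing the multiplicity of an arrow}

We now apply Theorem \ref{T1} to tensor algebras.

\begin{propR}
Let $Q'$ be obtained from a quiver $Q$ by replacing a bundle of $m\geq 2$ parallel arrows by a bundle of $m'\geq 2$ parallel arrows.
\begin{enumerate}
\item[(a)] Let $\Lambda=\CC Q/(\rho)$ be finite dimensional, where no relation in $\rho$ involves the bundle, and let $\Lambda'=\CC Q'/(\rho)$. Then $\Lambda$ and $\Lambda'$ have isomorphic posets, graphs and complexes of tilting modules, and of support $\tau$-tilting modules. In particular, Happel's question has a positive answer.
\item[(b)] Part \textup{(a)} applies to every multiple arrow of a cluster-tilted algebra which lies on no oriented cycle.
\item[(c)] Assume that $Q$ has no loops or $2$-cycles and admits a Jacobi-finite potential, and that the bundle lies on no oriented cycle. Then the cluster algebras of $Q$ and $Q'$ have isomorphic exchange graphs.
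\end{enumerate}
\end{propR}

\begin{proof}
(a). Let the bundle go from $i$ to $j$. Let $B$ be the algebra given by the remaining arrows and the relations $\rho$, and put $M=Be_j\otimes e_iB$. Then $\Lambda$ is the tensor algebra $T_B(M\otimes\CC^m)$. Hence $\Lambda=A^{(m)}$ and $\Lambda'=A^{(m')}$ for $A=T_B(M)$, graded by tensor degree. The algebra $A$ is finite dimensional because $\Lambda$ is, so Theorem \ref{T1} applies. For Happel's question, take $\rho=\emptyset$ and change the multiple arrows one at a time.

(b). A cluster-tilted algebra is the Jacobian algebra of a potential \cite{BIRS}. An arrow lying on no oriented cycle does not occur in the potential, hence it does not occur in the relations.

(c). The quivers $Q$ and $Q'$ have the same oriented cycles, and thus the same potentials. For each of the two quivers, nondegeneracy is ensured by the nonvanishing of countably many nonzero polynomials in the coefficients \cite[(7.4)]{DWZ}. For fixed $N$, the condition that all paths of length $N$ vanish in the Jacobian algebra is Zariski open and involves finitely many coefficients. Since $\CC$ is uncountable, some potential is nondegenerate on both quivers and Jacobi-finite on $Q$.

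The two Jacobian algebras $\Lambda$ and $\Lambda'$ are then related as in (a). By \cite{Am,AIR,CKLP}, the exchange graph of the cluster algebra of $Q$ is the component of $\cG_\Lambda$ containing the maximum of $\stt\Lambda$, and likewise for $Q'$. The isomorphism in (a) identifies these components.
\end{proof}

\section{More preliminaries}\label{more}

The rest of the paper is independent of the preceding proofs. Let $H=\CC Q$, where $Q$ is acyclic with $n\geq3$ vertices. We write $\langle-,-\rangle$ for the Euler form on $\RR^n$, and $(x,y)=\langle x,y\rangle+\langle y,x\rangle$. The indecomposable projective and injective modules are $P_i$ and $I_i$.

\subsection{The cluster fan}

By a \textit{rigid object} we mean a direct summand $R=M\oplus P[1]$ of a basic two-term silting complex. Thus $P$ is projective, $\Ext^1(M,M)=0$ and $\Hom(P,M)=0$. The classes of the indecomposable summands of $R$ span a simplicial cone in $\RR^n$, and these cones form a fan \cite{DIJ}. The vertices of $\cG_H$ are the cones of dimension $n$. The edges are the cones of dimension $n-1$, and we identify them with the corresponding rigid objects. The graph $\cG_H$ is connected for every hereditary algebra \cite[(3.5)]{BMRRT}.

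\subsection{Perpendicular categories}\label{perp}

Let $R^\perp$ consist of the modules $N$ such that $\Hom(R,N[p])=0$ for all $p$. If $R$ has $r$ summands, then $R^\perp$ is equivalent to the module category of a hereditary algebra with $n-r$ simple modules. Its support $\tau$-tilting modules correspond to the completions of $R$ (see \cite{J}).

If $r=n-1$, then $R^\perp=\add C$ for an exceptional module $C$. Let $\cT^-\subset\cT^+$ be the torsion classes of the two completions. Every module in $\cT^+$ has a submodule in $\cT^-$ with quotient in $\add C$.

If $r=n-2$, then $R^\perp$ is the module category of a quiver with two vertices and $b$ parallel arrows. We say that $R$ is \textit{of finite type} if $b\leq1$. In this case any two nonisomorphic indecomposables $X,Y\in R^\perp$ satisfy $|(\dv X,\dv Y)|\leq1$. If $b\geq2$, then $R^\perp$ contains a module whose dimension vector is a positive imaginary root of $Q$.

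\subsection{Growth}\label{growth}

Let $Z$ be an indecomposable module over a connected representation-infinite hereditary algebra. If $Z$ is preprojective, or if the algebra is wild and $Z$ is regular, then every entry of $\dv\tau^{-k}Z$ tends to infinity with $k$. The dual statement holds for preinjective modules (see \cite{Ke}).

\section{Components of the tilting graph}

We first give a criterion for a finite set of edges to separate $\cG_H$. We then find infinitely many such sets along the border of $\cK_H$.

\subsection{Separating sets of edges}

Call a finite set $\Sigma$ of edges of $\cG_H$ \textit{closed} if every rigid object with $n-2$ summands which is of finite type is a summand of an even number of members of $\Sigma$.

\begin{proposition}\label{cut}
If $\Sigma$ is closed, then every closed walk in $\cG_H$ passes through edges of $\Sigma$ an even number of times.
\end{proposition}

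\begin{proof}
We construct an acyclic subset of the unit sphere $S^{n-1}$ which contains the boundary of $\Sigma$ and is avoided by all walks.

\textit{Step 1.} For $x\in\RR^n$ and a module $N$, let $h(x,N)$ be the maximum of $\langle x,\dv U\rangle$ over the submodules $U\subseteq N$. Let $h_0(x,d)$ be the minimum of $h(x,N)$ over the modules of dimension vector $d$. Having a submodule of a given dimension vector is a closed condition, so a general module attains this minimum for all $x$ at once. Hence $h_0$ is convex and positively homogeneous in $x$. It is subadditive in $d$, because $h(x,-)$ is additive on direct sums.

Moreover, there is a constant $c$ with $|h_0(x,d+e_i)-h_0(x,d)|\leq c|x|$ for each unit vector $e_i$. One inequality follows from subadditivity. For the other, let $N$ have dimension vector $d+e_i$, and let $U\subseteq N$ be generated by a nonzero vector at $i$. Then $\dim U\leq\dim P_i$, and $\rad U\oplus N/U$ has dimension vector $d$. Its value under $h(x,-)$ exceeds $h(x,N)$ by at most a constant times $|x|$.

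Consequently $h(x,d)=\lim_kh_0(x,kd)/k$ extends to a continuous function on $\RR^n\times\RR^n_{\geq0}$. It is convex and positively homogeneous in each variable, and $h(x,d)\geq\max(0,\langle x,d\rangle)$. So the set
$$\mathcal D=\{(x,d):\ \langle x,d\rangle=0=h(x,d)\}$$
is closed, and its fibres over $x$ and over $d$ are convex cones.

\textit{Step 2.} Let $R=\bigoplus R_j=M\oplus P[1]$ be rigid. For any module $N$, the largest submodule of $N$ lying in $\Fac M$ maximizes each $\langle[R_j],-\rangle$, with value $\dim\Hom(R_j,N)$. Therefore
$$h\Big(\sum c_j[R_j],d\Big)=\sum c_j\,h([R_j],d)\qquad\text{for all }c_j\geq0.$$
This has two consequences.
\begin{enumerate}
\item[(i)] If $N\in R^\perp$, then $(x,\dv N)\in\mathcal D$ for all $x$ in the cone of $R$.
\item[(ii)] If $(x,d)\in\mathcal D$ and $x$ lies in the relative interior of the cone of $R$, then $\langle[R_j],d\rangle=0$ for all $j$. Indeed, these numbers are nonpositive and a positive combination of them vanishes. If $R$ has at least $n-1$ summands, it follows that $d=0$ or $\langle d,d\rangle>0$.
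\end{enumerate}

\textit{Step 3.} Consider the rigid objects $R$ with $n-2$ summands which are summands of members of $\Sigma$ and are not of finite type. For each of them choose a positive imaginary root which is the dimension vector of a module in $R^\perp$. Let $Z$ be the convex hull of these finitely many roots. Any two positive imaginary roots satisfy $(d,d')\leq0$, since the Weyl group preserves their positivity and moves one of them into the fundamental region \cite{Kac}. Hence $\langle d,d\rangle\leq0$ on $Z$.

We claim that for $d\in Z$ the fibre $\mathcal D_d$ is not a linear subspace. Suppose first that $d$ is rational, and scale it to be integral. Since $\langle d,d\rangle\leq 0$, the representation space has no dense orbit. By Rosenlicht's theorem it has a nonconstant rational invariant, and therefore a nonconstant semi-invariant. Its weight is nontrivial because $Q$ is acyclic. By \cite{Ki}, a general module is $\theta$-semistable for some $\theta\neq0$ supported on the support of $d$. Writing $\theta=\langle x,-\rangle$, we get $x\in\mathcal D_d$.

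For arbitrary $d\in Z$, approximate $d$ by rational points of $Z$ with the same support, and normalize $\theta$ to have length one. In the limit we obtain $x\in\mathcal D_d$ such that $\theta=\langle x,-\rangle$ is nonzero on the support of $d$.

Suppose that also $-x\in\mathcal D_d$. For a set $I$ of vertices closed under successors, we have $h(\pm x,d)\geq\pm\theta(d|_I)$, so $\theta(d|_I)=0$. Since $Q$ is acyclic, this gives $\theta_id_i=0$ for all $i$, a contradiction. The claim follows. As $\mathcal D_d$ is a closed convex cone, the set $\mathcal D_d\cap S^{n-1}$ is nonempty and contractible.

\textit{Step 4.} Let $\mathcal N$ be the image in $S^{n-1}$ of the compact set $\mathcal D\cap(S^{n-1}\times Z)$. This compact set maps onto $Z$ with contractible fibres, and onto $\mathcal N$ with convex fibres. If $Z\neq\emptyset$, the Vietoris--Begle theorem shows that $\mathcal N$ has the \v Cech cohomology of a point. By Alexander duality,
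$$H_1(S^{n-1}\setminus\mathcal N;\ZZ/2)=0$$
(see \cite{Sp} for both theorems). This also holds if $Z=\emptyset$, because $n\geq3$.

The members of $\Sigma$ define an $(n-2)$-chain modulo $2$ in $S^{n-1}$. Its boundary lies in $\mathcal N$, by (i) and because $\Sigma$ is closed. A closed walk defines a loop which runs through the interiors of the maximal cones and crosses the interiors of the cones of dimension $n-1$ transversally. By (ii) this loop avoids $\mathcal N$, so it bounds in $S^{n-1}\setminus\mathcal N$. Its intersection number with the chain is therefore zero modulo $2$.
\end{proof}

\subsection{Unger's conjecture}

\begin{thmR}
Let $H$ be the path algebra of a connected wild acyclic quiver with at least three vertices. Then $\cK_H$ has infinitely many connected components.
\end{thmR}

\begin{proof}
The quiver $Q$ contains a multiple arrow or a proper full Euclidean subquiver. By enlarging this subquiver, we find a vertex $\omega$ such that $Q'=Q\setminus\{\omega\}$ is connected and not Dynkin. Put $H'=\CC Q'$, and let $\tau$ denote the translation of $\md H'$. A tilting $H'$-module $T$ is an edge of $\cG_H$. It joins $T\oplus P_\omega[1]$ to a vertex of $\cK_H$.

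We claim that, for all large $k$, the edge $\tau^{-k}H'$ belongs to a closed set $\Sigma_k$ of tilting $H'$-modules, and that these sets can be chosen pairwise disjoint.

Let $R$ be obtained from a tilting $H'$-module by deleting one summand, and write $R^\perp\cap\md H'=\add C$. Both $C$ and $I_\omega$ lie in $R^\perp$. Put $f(C)=-(\dv I_\omega,\dv C)$. By Section \ref{perp},
\begin{equation}\label{small}
|f(C)|\leq1\qquad\text{if $R$ is of finite type.}
\end{equation}
We have $\dv I_\omega=e_\omega+\sum_{v\to\omega}\dv I_v$, and the modules $I_v$ in this sum are injective $H'$-modules. So for every noninjective indecomposable $H'$-module $C$,
\begin{equation}\label{formula}
f(C)=\sum_{\omega\to v}\dim C_v+\sum_{v\to\omega}\dim(\tau^{-1}C)_v .
\end{equation}
At least one of these sums is nonempty, because $Q$ is connected.

\textit{Case 1: $H'$ is wild.} For $T=\tau^{-k}H'$, the modules $C$ are, up to shift, the images of the simple modules under $\tau^{-k}$ in $D^b(\md H')$. Thus each has the form $\tau^{-l}Z$, where $Z$ belongs to a fixed finite set of preprojective or regular modules and $l$ tends to infinity with $k$. By Section \ref{growth} and \eqref{formula}, we have $f(C)\geq2$ for large $k$. By \eqref{small}, the set $\Sigma_k=\{\tau^{-k}H'\}$ is closed.

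\textit{Case 2: $H'$ is Euclidean.} Let $S$ be a simple projective $H'$-module, and put $Y=\tau^{-k}S$ and $\cJ=\Fac\tau^{-k}H'$. The torsion class $\cJ$ contains all regular modules. The module $Y$ is $\Ext$-projective in $\cJ$, and no other indecomposable in $\cJ$ has a nonzero map to $Y$. Let $\Sigma_k$ be the set of tilting $H'$-modules which lie in $\cJ$ and have $Y$ as a summand. It is finite, since the perpendicular category of $Y$ in $\md H'$ is representation-finite. These sets are pairwise disjoint, since $Y\notin\Fac\tau^{-l}H'$ for $l>k$.

Let $T\in\Sigma_k$, and let $R$ be a summand of $T$ with $n-2$ summands which is of finite type. The summands of $T$ give a basis of the Grothendieck group of $H'$, the Euler form is unimodular, and $\dv C$ is primitive. Hence $|\langle\dv Y,\dv C\rangle|\leq1$.

By Section \ref{growth} and \eqref{formula}, only finitely many preprojective or preinjective modules satisfy \eqref{small}. For each such module $C$, the number $|\langle\dv\tau^{-k}S,\dv C\rangle|$ tends to infinity with $k$, again by Section \ref{growth}. So, for large $k$, the module $C$ is regular.

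In particular $C$ is not injective, so $R$ is sincere over $H'$. It is therefore a summand of exactly two tilting $H'$-modules, with torsion classes $\cT^-\subset\cT^+$. We have $\cT^-\subseteq\Fac T\subseteq\cJ$ and $C\in\cJ$, so $\cT^+\subseteq\cJ$ by Section \ref{perp}. Also $Y\in\cT^+$ and $Y\notin\add C$, so $Y$ has a nonzero submodule in $\cT^-$. This submodule lies in $\cJ$, hence equals $Y$. Thus $Y$ belongs to both torsion classes and is $\Ext$-projective in both. So both tilting modules lie in $\Sigma_k$. Hence $\Sigma_k$ is closed, and the claim is proved.

To conclude, let $\mathcal L$ be the full subgraph of $\cG_H$ on the vertices outside $\cK_H$. It is the union, over the vertices $i$ of $Q$, of the subgraphs formed by the objects with summand $P_i[1]$. Each of these is the exchange graph of the hereditary algebra $H/He_iH$, so it is connected, and each contains $H[1]$. Hence $\mathcal L$ is connected.

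Let $T_k\in\cK_H$ be the tilting end of the edge $\tau^{-k}H'$. Suppose that $T_k$ and $T_l$ are joined by a walk in $\cK_H$, for large $k\neq l$. Complete it to a closed walk using the edge $\tau^{-l}H'$, a walk in $\mathcal L$, and the edge $\tau^{-k}H'$. Every edge of $\Sigma_k$ joins $\cK_H$ to $\mathcal L$, so this closed walk passes through $\Sigma_k$ exactly once. This contradicts Proposition \ref{cut}. Therefore the $T_k$, for $k$ large, lie in pairwise distinct components of $\cK_H$.
\end{proof}

\end{document}
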